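\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\Sym}{Sym}

\title{The optimal diversity product\\ in the unitary group and the Grassmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By combining a volume argument with two arithmetic constructions, we determine the asymptotically optimal diversity product of unitary space time codes over a growing range of rates. For codes in $U(n)$ of any fixed rate $R$ the optimum is at least $\frac12-o(1)$, where the Gilbert--Varshamov bound gives only about $2^{-R-1}$. The optimum tends to exactly $\frac12$ if $R\to\infty$ and $R=o\big((n/\ln n)^{1/9}\big)$. Thus, with sufficiently many antennas, a high rate costs no coding gain compared with a typical pair of random matrices. The corresponding limits are determined for the complex Grassmann manifolds.
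\end{abstract}

\section{Introduction}

The starting point of this work is Henkel's paper \cite{hen} on packings in the Grassmann manifold $G_{k,n}$ and the Stiefel manifold $V_{k,n}$. It connects the bounds of Barg and Nogin \cite{bn}, where $k$ is fixed and $n\to\infty$, with those of Han and Rosenthal \cite{hr} for the unitary group $V_{n,n}=U(n)$. Here $k$ counts the transmit antennas, $n$ is the block length, and a code with $N$ elements has rate
\[
 R=\frac1n\log_2N .
\]

These packing bounds concern the chordal and the geodesic distance. The chordal distance is the lowest order term in the Chernoff bound for the pairwise error probability. At high signal to noise ratio the highest order term decides. It is a determinant, called the \emph{diversity product} \cite{tsc,hm,hs,hug}:
\begin{itemize}
\item for unitary matrices (coherent or differential detection) it is
$\zeta(U,U')=\frac12|\det(U-U')|^{1/n}$;
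\item for subspaces (channel unknown at the receiver) it is the geometric mean $\delta$ of the sines of the principal angles.
\end{itemize}
Let $\zeta(n,R)$ and $\delta(k,n,R)$ be the largest possible minimum of these quantities over the pairs of a code with $N=\lceil2^{nR}\rceil$ elements. Finding $\zeta(n,R)$ is the basic design problem of unitary space time coding \cite{hs,shhs,hr}.

Volume arguments perform badly on this problem. Two random unitary matrices typically have $\zeta\approx\frac12$. But the singular differences form a hypersurface, and among exponentially many random pairs some come very close to it. As a result the Gilbert--Varshamov bound decays like $2^{-R}$, however large $n$ is. To my knowledge, the diversity product guaranteed by every published algebraic construction also tends to zero as $R$ grows.

The aim of this work is to show that this decay can be avoided altogether. Theorem~\ref{thm.main} states that
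\begin{equation}\label{e.intro}
 \frac12\exp\bigg(-C\Big(\frac{R^9\ln n}{n}\Big)^{1/10}\bigg)
 \le\zeta(n,R)\le
 \frac12\exp\bigg(C\Big(2^{-R}+\frac{R+\ln n}{n}\Big)\bigg)
\end{equation}
for $1\le R\le c\,(n/\ln n)^{1/9}$, with absolute constants $c,C>0$. Hence the optimum tends to $\frac12$ when the rate tends to infinity within the range stated in the abstract. The codes have superexponential size, up to $\exp(n^{10/9-o(1)})$. Corollary~\ref{cor.grass} gives the analogous limits for $G_{k,n}$.

The lower bound rests on the following idea. Random codes work well for \emph{rectangular} $h\times(h+j)$ matrices, because a loss of rank then has complex codimension $j+1$. Placing such a matrix and its adjoint into a square matrix leaves a kernel of dimension $j$ in an uncontrolled position. A definite block removes this kernel wherever it lies, apart from another event of high codimension. The block must change sign when the two codewords are exchanged. We therefore take it to be a positive matrix times an odd polynomial $f$ in the difference of two labels, and keep $f$ away from zero by a $2$-adic argument. A Schur complement produces $f$ from entries that are linear in the labels. This normally requires constant entries, which a difference of two codewords cannot supply. Elements of a large division algebra take their place.

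Section~\ref{s.spaces} introduces the coding spaces. Section~\ref{s.bounds} derives general bounds, among them the upper bound in \eqref{e.intro}, and compares with earlier work. Section~\ref{s.lower} contains the construction and its consequences, and Section~\ref{s.concl} lists what remains open. A volume computation and the two arithmetic lemmas are proved in the appendices.

\section{The coding spaces}\label{s.spaces}

Throughout, $\|\cdot\|$ is the operator norm, $\|\cdot\|_\infty$ is the largest modulus of an entry, and $\one$ is an identity matrix.

\subsection{The unitary group}

Write $V_{k,n}=\{\Phi\in\CC^{n\times k}:\Phi^\dagger\Phi=\one\}$. We parametrize $U(n)=V_{n,n}$ by the Cayley transform $U=(A-\ii\one)(A+\ii\one)^{-1}$ of Hermitian matrices $A$, as in \cite{hh}. Since
$U-U'=2\ii(A+\ii\one)^{-1}(A-A')(A'+\ii\one)^{-1}$, we have
\begin{equation}\label{e.cayley}
 \zeta(U,U')^n=\frac{|\det(A-A')|}{|\det(A+\ii\one)|\,|\det(A'+\ii\one)|}.
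\end{equation}

\subsection{The Grassmann manifold}

Let $G_{k,n}$, $k\le n/2$, be the manifold of $k$-dimensional subspaces of $\CC^n$. For two subspaces with principal angles $\vartheta_1,\dots,\vartheta_k$ put
\[
 \Delta=\prod_{i=1}^k\sin^2\vartheta_i,\qquad \delta=\Delta^{1/2k}.
\]
The minimum of $\Delta$ over the pairs of a code $\mathcal C$ is denoted by $\Delta(\mathcal C)$. If the subspaces are the row spaces of $k\times n$ matrices $F$ and $F'$, then
\begin{equation}\label{e.gram}
 \Delta=\frac{\det(WW^\dagger)}{\det(FF^\dagger)\det(F'F'^\dagger)},
 \qquad W=\begin{pmatrix}F\\F'\end{pmatrix}.
\end{equation}
Applying this to $F=(\one,U)$ and $F'=(\one,U')$ gives an embedding
\begin{equation}\label{e.embed}
 U(k)\hookrightarrow G_{k,2k}\qquad\text{under which}\qquad\delta=\zeta .
\end{equation}

\section{Bounds for the minimal product distance}\label{s.bounds}

\subsection{Volume and symmetric power bounds}

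For integers $w\ge0$ define the decreasing sequence
\[
 c_w=\prod_{i=1}^k\Big(1+\frac{k}{w+i}\Big)=\frac{(2k+w)!\,w!}{((k+w)!)^2}\le4^k .
\]
Apply Lemma~\ref{lem.moment} to the projection onto the orthogonal complement of a fixed subspace. For two independent uniform points of $G_{k,n}$ and an integer $1\le s\le n-2k$ it gives
\begin{equation}\label{e.moment}
 \EE\,\Delta^{-s}=\prod_{w=n-2k-s}^{n-2k-1}c_w .
\end{equation}

\begin{proposition}[Gilbert--Varshamov bound]\label{prop.gv}
For $1\le s\le n-2k$ and every $N\ge2$ there is a code $\mathcal C\subset G_{k,n}$ of size $N$ with
$\Delta(\mathcal C)\ge(N\,\EE\,\Delta^{-s})^{-1/s}$.
\end{proposition}

\begin{proof}
By Markov's inequality each chosen point excludes a set of measure at most $1/N$. Hence $N$ points can be chosen one after another.
\end{proof}

Note that no $s$ is available for $n=2k$. In the other direction we have two bounds.

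\begin{proposition}\label{prop.upper}
Let $\mathcal C\subset G_{k,n}$ have $N\ge2$ elements.
\begin{enumerate}
\item[(a)] Let $m\ge1$ and $D_l=\binom{l+m-1}{m}$. If $N\ge2D_n/D_k$, then $\Delta(\mathcal C)\le2D_n/D_k^2$.
\item[(b)] $\Delta(\mathcal C)\le4N^{-1/(n-1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\Pi_a$ be the projection of $\Sym^m\CC^n$ onto the $m$-th symmetric power of the $a$-th subspace. It has rank $D_k$, and the whole space has dimension $D_n$. By the Cauchy--Schwarz inequality
\[
 \sum_{a,b}\tr\Pi_a\Pi_b=\tr\Big(\sum_a\Pi_a\Big)^2\ge\frac{N^2D_k^2}{D_n}.
\]
The terms with $a=b$ contribute $ND_k$, which is at most half of the right hand side. So $\tr\Pi_a\Pi_b\ge D_k^2/(2D_n)$ for some $a\ne b$. This trace is the complete homogeneous symmetric polynomial of degree $m$ in the numbers $\cos^2\vartheta_i$. Summing these polynomials over all degrees gives $\prod_i(1-\cos^2\vartheta_i)^{-1}$. Hence the trace is at most $1/\Delta$.

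(b) Choose a line in each subspace, and let $\varphi$ be the least angle between two of these lines. The open balls of radius $\varphi/2$ around them in projective space are disjoint, so $N\sin^{2(n-1)}(\varphi/2)\le1$. The two subspaces in question have a principal angle at most $\varphi$. Therefore $\Delta(\mathcal C)\le\sin^2\varphi\le4\sin^2(\varphi/2)$.
\end{proof}

\begin{corollary}\label{cor.upper}
There is an absolute constant $C$ such that for all $n$ and all $R\ge1$
\[
 \zeta(n,R)\le\frac12\exp\bigg(C\Big(2^{-R}+\frac{R+\ln n}{n}\Big)\bigg).
\]
\end{corollary}

\begin{proof}
Since $\zeta\le1$ we may assume $R\ge2$. Put $\mu=\lfloor2^{R-1}\rfloor-1$, so that $2^{R-3}\le\mu\le2^R$. Regard the code as a subset of $G_{n,2n}$ by \eqref{e.embed}, and use Proposition~\ref{prop.upper}(a) with $m=\mu n$. Its hypothesis holds because
\[
 \frac{D_{2n}}{D_n}=\prod_{i=n}^{2n-1}\Big(1+\frac mi\Big)\le(1+\mu)^n\le\frac N2 .
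\]
The same product is at most $(m+2n)^n(n-1)!/(2n-1)!$, and $D_n\ge m^{n-1}/(n-1)!$. Using $\binom{2n}n\ge4^n/(2n)$ we obtain
\[
 \zeta(n,R)^{2n}\le2m\Big(1+\frac2\mu\Big)^n\frac{((n-1)!)^2}{(2n-1)!}
 \le8\mu n\Big(1+\frac2\mu\Big)^n4^{-n}.\qedhere
\]
\end{proof}

\subsection{Relation to earlier results}

\emph{Upper bounds.} The diversity product is at most the diversity sum $\|U-U'\|_F/(2\sqrt n)$. Bounds on the latter \cite{lx,hr,hen} therefore apply to $\zeta$. For $R=o(n)$ they cannot go below $1/\sqrt2-o(1)$, because random codes attain that diversity sum (compare \cite{wei}). The bounds of \cite{bbl} for $k$ fixed also concern the chordal distance. Linear programming bounds for unitary codes of small dimension are studied in \cite{cd}. Proposition~\ref{prop.upper}(a) is the simplex bound of \cite{chs} applied to symmetric powers, a device familiar from Welch's bound \cite{wel}.

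\emph{Random codes.} For Haar distributed $U$ and fixed $x>0$, the probability of $|\det(\one-U)|\le e^{-xn}$ is $e^{-xn+o(n)}$ \cite{hko}. The Gilbert--Varshamov argument in $U(n)$ thus yields $2^{-R-1}(1+o(1))$ at fixed rate.

\emph{Algebraic codes.} Fully diverse codes have been built from fixed point free groups \cite{shhs} and from cyclic division algebras \cite{srs,ekp,ogg}, including block diagonal versions over towers of number fields \cite{lv}. The integrality of the reduced norm keeps their determinants away from zero. After normalization, however, this guarantee decays with the degree of the algebra and with the size of the coefficients, and one of the two must grow with $R$. In the construction below, all arithmetic is confined to $o(n)$ rows and columns. Its loss then disappears in the $n$-th root.

The ingredients of the construction are classical: cyclic division algebras, Mordell's form of degree $d$ in $d^2$ variables without nontrivial zero \cite{mor}, and Valiant's way of writing a formula as a determinant \cite{val}. What I believe to be new is their combination with a rectangular random code, and the resulting lower bound. Propositions~\ref{prop.gv} and \ref{prop.upper}(b) are standard arguments.

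\section{The lower bound in the unitary group}\label{s.lower}

\begin{theorem}\label{thm.main}
There are absolute constants $c,C>0$ such that \eqref{e.intro} holds for all $n\ge2$ and $1\le R\le c\,(n/\ln n)^{1/9}$. In particular
\[
 \liminf_{n\to\infty}\zeta(n,R)\ge\frac12\qquad\text{for every fixed }R,
\]
and $\zeta(n,R)\to\frac12$ whenever $R\to\infty$ and $R=o\big((n/\ln n)^{1/9}\big)$.
\end{theorem}

The upper bound is Corollary~\ref{cor.upper}. For the lower bound we first define a linear space of Hermitian matrices, and then choose a code in it.

\subsection{A linear space of Hermitian matrices}

Fix an odd integer $d\ge3$ and an odd prime $p$, and put $q=p-1$, $r=2q$, $\nu=d(d-1)$. Appendix~\ref{app.arith} provides the following two objects.
\begin{itemize}
\item Linear forms $\ell_{it}:\RR^{d\times d}\to\CC$ ($0\le i<d$, $1\le t\le d$) with $|\ell_{it}(x)|\le4^d\|x\|_\infty$. The polynomial
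\[
 f(x)=\sum_{i=0}^{d-1}\prod_{t=1}^d\ell_{it}(x)
\]
has integer coefficients, and $f(x)\ne0$ for every nonzero integer matrix $x$.
\item A linear map $Z$ from $\RR^{q\times q}$ to the Hermitian $r\times r$ matrices with $\|Z(z)\|\le p^3\|z\|_\infty$. It satisfies $|\det Z(z)|\ge1$ for every nonzero integer matrix $z$.
\end{itemize}

Index the coordinates of $\CC^\nu$ by the pairs $(i,t)$ with $0\le i<d$ and $1\le t\le d-1$. Define vectors $u,v\in\CC^\nu$ and a strictly upper triangular $\nu\times\nu$ matrix $S$, all linear in $x$, by
\[
 u_{(i,1)}=\ell_{i1},\qquad
 S_{(i,t),(i,t+1)}=\ell_{i,t+1}\quad(1\le t\le d-2),\qquad
 v_{(i,d-1)}=\ell_{id},
\]
with all other entries zero. Then $u^{\mathsf T}S^av$ equals $f(x)$ for $a=d-2$ and vanishes for all other $a\ge0$. Writing $Z=Z(z)$, set
\[
 T=\one_\nu\otimes Z-S\otimes\one_r,\qquad P=u^{\mathsf T}\otimes\one_r,\qquad Q=v\otimes\one_r .
\]
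The matrix $T$ is block triangular. If $Z$ is invertible, then $T^{-1}=\sum_{a\ge0}S^a\otimes Z^{-a-1}$. Hence
\begin{equation}\label{e.transfer}
 \det T=(\det Z)^\nu,\qquad PT^{-1}Q=f(x)\,Z^{1-d}.
\end{equation}

Now let $h,j\ge1$ satisfy $2j\le r\le h+j$, and suppose that
\[
 n=2h+j+2\nu r .
\]
Let $J$ be the $r\times(h+j)$ matrix that selects the first $r$ coordinates. For $X\in\CC^{h\times(h+j)}$ define the Hermitian $n\times n$ matrix
\[
 A(X,x,z)=\begin{pmatrix}
 0&X&0&0\\
 X^\dagger&0&J^\dagger Q^\dagger&J^\dagger P\\
 0&QJ&0&T\\
 0&P^\dagger J&T^\dagger&0
 \end{pmatrix}.
\]
It is real linear in $(X,x,z)$, so the difference of two such matrices has the same form. Let $\Pi$ be the projection of $\CC^{h+j}$ onto its first $2j$ coordinates.

\begin{lemma}\label{lem.num}
Suppose that $X$ has rank $h$, and let the columns of $K\in V_{j,h+j}$ span its kernel. If $Z$ is invertible and $\|Z\|\le1$, then
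\[
 |\det A(X,x,z)|\ge|\det Z|^{2\nu}\,|f(x)|^j\,\det(XX^\dagger)\,\det(K^\dagger\Pi K).
\]
\end{lemma}

\begin{proof}
The lower right block $\left(\begin{smallmatrix}0&T\\T^\dagger&0\end{smallmatrix}\right)$ has determinant of modulus $|\det Z|^{2\nu}$. By \eqref{e.transfer}, and because $f(x)$ is real, its Schur complement is
\[
 \begin{pmatrix}0&X\\X^\dagger&H\end{pmatrix},\qquad
 H=-J^\dagger\big(PT^{-1}Q+(PT^{-1}Q)^\dagger\big)J=-2f(x)\,J^\dagger Z^{1-d}J .
\]
Choose an orthonormal basis of $\CC^{h+j}$ that ends with the columns of $K$. In this basis $X=(X_1,0)$ with $X_1$ square. The determinant of the Schur complement therefore has modulus
\[
 |\det X_1|^2\,|\det(K^\dagger HK)|=\det(XX^\dagger)\,|\det(K^\dagger HK)| .
\]
The exponent $1-d$ is even and negative, and $\|Z\|\le1$. Thus $Z^{1-d}\succeq\one$, and $J^\dagger Z^{1-d}J\succeq\Pi$. It follows that $|\det(K^\dagger HK)|\ge|2f(x)|^j\det(K^\dagger\Pi K)$.
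\end{proof}

\begin{lemma}\label{lem.den}
If $\|Z\|\le1$ and $|\ell_{it}(x)|\le1$ for all $i,t$, then
\[
 |\det(A(X,x,z)+\ii\one)|\le(3+2\sqrt d)^{(2\nu+1)r}\det(\one+XX^\dagger).
\]
\end{lemma}

\begin{proof}
Write $A=A_0+E$ with $A_0=A(X,0,0)$ and $E=A(0,x,z)$. The nonzero eigenvalues of $A_0$ are plus and minus the nonzero singular values of $X$. Hence $|\det(A_0+\ii\one)|=\det(\one+XX^\dagger)$. The matrix $E$ has rank at most $(2\nu+1)r$, and
\[
 \|E\|\le\|T\|+\|P\|+\|Q\|\le2+2\sqrt d .
\]
As $\|(A_0+\ii\one)^{-1}\|\le1$, we get $|\det(\one+(A_0+\ii\one)^{-1}E)|\le(1+\|E\|)^{\operatorname{rank}E}$.
\end{proof}

\subsection{The random rectangular part}

\begin{lemma}\label{lem.random}
Let $N\ge2$ and $\tau=(2\ln N+2)/j$. There are matrices $X_1,\dots,X_N\in\CC^{h\times(h+j)}$ with the following property. For all $a\ne b$ the difference $Y=X_a-X_b$ has rank $h$, and an orthonormal basis $K$ of its kernel satisfies
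\[
 \frac{\det(YY^\dagger)\,\det(K^\dagger\Pi K)}
 {\det(\one+X_aX_a^\dagger)\det(\one+X_bX_b^\dagger)}
 \ge4^{-h}\,e^{-2\tau}\,\big(n(1+n^4)\big)^{-j}.
\]
\end{lemma}

\begin{proof}
Let $X=G_1^{-1}G_2$, where $(G_1,G_2)$ is an $h\times(2h+j)$ matrix of independent standard complex Gaussian entries and $G_1$ is square. The row space of $(\one,X)$ is uniform in $G_{h,2h+j}$. The law of $X$ is invariant under right multiplication by $U(h+j)$.

\emph{1) Size of $X$.} We claim that $\|X\|\le n^2$ with probability at least $\frac12$. The squared Frobenius norm of $G_1^{-1}$ is $\sum_i\rho_i^{-2}$, where $\rho_i$ is the distance from the $i$-th row of $G_1$ to the span of the others. Each $\rho_i^2$ is exponentially distributed with mean $1$. So with probability at least $\frac34$ all $\rho_i^2$ are at least $1/(4h)$, and then $\|G_1^{-1}\|\le2h\le n$. Moreover $\EE\|G_2\|^2\le h(h+j)\le n^2/4$, so $\|G_2\|\le n$ with probability at least $\frac34$. This proves the claim.

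\emph{2) One pair.} Let $X,X'$ be independent copies, $Y=X-X'$, and let $\Delta$ refer to the row spaces of $(\one,X)$ and $(\one,X')$. Almost surely $Y$ has rank $h$. By invariance its kernel is a uniform $j$-dimensional subspace of $\CC^{h+j}$. Formula \eqref{e.moment} in $G_{h,2h+j}$ and Lemma~\ref{lem.moment}, both with $s=j$, give
\[
 \EE\,\Delta^{-j}\le4^{hj},\qquad\EE\det(K^\dagger\Pi K)^{-j}\le n^{j^2}.
\]
By Markov's inequality, outside an event of probability at most $2e^{-j\tau}$ we have
\begin{equation}\label{e.good}
 \Delta\ge4^{-h}e^{-\tau},\qquad\det(K^\dagger\Pi K)\ge n^{-j}e^{-\tau}.
\end{equation}
Next, use \eqref{e.gram} with $F=(\one,X)$ and $F'=(\one,X')$. Subtracting one block row of $W$ from the other and taking a Schur complement gives
\[
 \det(WW^\dagger)=\det(YY^\dagger)\det(\one+XKK^\dagger X^\dagger)
 \le\det(YY^\dagger)\,(1+\|X\|^2)^j .
\]
So the asserted inequality follows from \eqref{e.good} and $\|X\|\le n^2$.

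\emph{3) All pairs.} Draw $X_1,\dots,X_N$ independently from the law of $X$ conditioned on $\|X\|\le n^2$. By step 1, the conditioning increases the probability of an event concerning one pair by a factor of at most $4$. The probability that some pair violates \eqref{e.good} is therefore less than $\frac12N^2\cdot8e^{-j\tau}=4e^{-2}<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

All implied constants below are absolute. By taking $c$ small we may assume that $n$ is large. Put
\[
 N=\lceil2^{nR}\rceil,\qquad L=\ln N,\qquad M=(L/\ln n)^{1/10}.
\]
Then $n\ln2\le L\le nR\le n^2$, and $M^5\ge n^{1/3}$.

\emph{1) Parameters.} Choose an integer $j\equiv n\pmod2$, an odd integer $d$ and a prime $p=q+1$ with
\[
 M\le j\le M+2,\qquad M^2\le d\le M^2+2,\qquad2M^5\le q\le5M^5 .
\]
The prime exists by Bertrand's postulate. We have $j+2\nu r=O(M^9)$, and the hypothesis on $R$ gives $M^9\le c^{9/10}n/\ln n$. Hence $h=(n-j-2\nu r)/2$ is an integer with $n/4\le h\le n/2$, and $2j\le r\le h$.

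\emph{2) Labels.} Let $B=\lceil N^{1/d^2}\rceil$. Since $B^{d^2}\ge N$, we can choose $N$ distinct $d\times d$ matrices with entries in $\{0,\dots,B-1\}$. Divide them by $4^dB$ and call the results $x_1,\dots,x_N$.

Likewise $q^2\ln q\ge\frac43M^{10}\ln n\ge L$, so we can choose $N$ distinct $q\times q$ matrices with entries in $\{0,\dots,q-1\}$. Divide them by $p^4$ and call the results $z_1,\dots,z_N$.

For these labels and for their differences, all $|\ell_{it}|$ and $\|Z\|$ are at most $1$. For $a\ne b$, homogeneity gives
\begin{equation}\label{e.gaps}
 |f(x_a-x_b)|\ge(4^dB)^{-d},\qquad|\det Z(z_a-z_b)|\ge p^{-8q}.
\end{equation}

\emph{3) The code.} Take $X_1,\dots,X_N$ from Lemma~\ref{lem.random}, and let $U_a$ be the Cayley transform of $A(X_a,x_a,z_a)$. Fix $a\ne b$. In \eqref{e.cayley}, estimate the numerator by Lemma~\ref{lem.num} and \eqref{e.gaps}, and the denominator by Lemma~\ref{lem.den}. Together with Lemma~\ref{lem.random} this yields
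\[
 \zeta(U_a,U_b)^n\ge4^{-h}e^{-\Lambda},
\]
where
\[
 \Lambda=2\tau+jd\ln(4^dB)+16\nu q\ln p+2(2\nu+1)r\ln(3+2\sqrt d)+j\ln\big(n(1+n^4)\big).
\]
The first term is $O(L/M)$. As $\ln B\le L/d^2+\ln2$, the second is $O(jL/d+jd^2)=O(L/M)$. The remaining three are $O(M^9\ln n)=O(L/M)$. Finally $4^{-h}\ge2^{-n}$ and
\[
 \frac{L}{nM}=\frac{L^{9/10}(\ln n)^{1/10}}{n}\le\Big(\frac{R^9\ln n}{n}\Big)^{1/10}.
\]
This proves the lower bound in \eqref{e.intro}. The two limit statements follow, since $\zeta(n,R)$ is nonincreasing in $R$.\qed

\subsection{Consequences for the Grassmann manifolds and for coding}

For $0<\alpha\le\frac12$ put
\[
 g(\alpha)=2(1-\alpha)\ln(1-\alpha)-(1-2\alpha)\ln(1-2\alpha),\qquad0\ln0=0 .
\]

\begin{corollary}\label{cor.grass}
\begin{enumerate}
\item[(a)] Let $k/n\to\alpha\in(0,\frac12]$ and $R\to\infty$. Assume $R=o(n)$ if $\alpha<\frac12$, and $R=o\big((n/\ln n)^{1/9}\big)$ if $\alpha=\frac12$. Then
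\[
 \delta(k,n,R)\longrightarrow e^{g(\alpha)/2\alpha}.
\]
For $\alpha=\frac12$ this limit is $\frac12$.
\item[(b)] For fixed $k$ and $R>0$ and $n\to\infty$,
\[
 2^{-R/2k}-o(1)\le\delta(k,n,R)\le2^{1/k}\,2^{-R/2k}+o(1).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) For the upper bound use Proposition~\ref{prop.upper}(a) with $m=\lfloor\mu n\rfloor$ and fixed $\mu>0$. Its hypothesis holds eventually because $R\to\infty$. By Stirling's formula
\[
 \frac1n\ln\frac{D_n}{D_k^2}\longrightarrow
 \mu\ln\frac{\mu(1+\mu)}{(\alpha+\mu)^2}+\ln(1+\mu)-2\alpha\ln\frac{\alpha+\mu}{\alpha}.
\]
If $\alpha<\frac12$, take $\mu=\alpha^2/(1-2\alpha)$. The first term then vanishes and the others add up to $g(\alpha)$. If $\alpha=\frac12$, the expression tends to $-\ln2=g(\frac12)$ as $\mu\to\infty$.

For the lower bound with $\alpha<\frac12$, take $s=\lceil\sqrt{nR}\,\rceil=o(n)$ in Proposition~\ref{prop.gv}. It gives a code with
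\[
 \Delta(\mathcal C)\ge N^{-1/s}/c_{n-2k-s}=e^{n(g(\alpha)+o(1))},
\]
again by Stirling's formula. For $\alpha=\frac12$ apply Theorem~\ref{thm.main} in $U(k)$ at rate $nR/k$. Then use \eqref{e.embed} and the inclusion $G_{k,2k}\subset G_{k,n}$.

(b) The upper bound is Proposition~\ref{prop.upper}(b). For the lower bound take $s=n-2k$ in Proposition~\ref{prop.gv}. As $\ln c_w\le k^2/(w+1)$, formula \eqref{e.moment} gives $\ln\EE\,\Delta^{-s}\le k^2(1+\ln n)=o(n)$.
\end{proof}

Part (b) covers the long blocks advocated in \cite{hen}. The value $\sqrt k\,2^{-R/2k}$ is the limiting lower bound found in \cite{bn,hen} for the chordal and the geodesic distance. Divided by $\sqrt k$, it is also attained for the diversity product, and there it is optimal up to a factor that tends to $1$ with the number of antennas.

Theorem~\ref{thm.main} translates directly into error probabilities. With $n_r$ receive antennas, the Chernoff bound for confusing $U$ with $U'$ has the form $\frac12\prod_i(1+\varrho\sigma_i^2)^{-n_r}$ \cite{hs}. Here the $\sigma_i$ are the singular values of $U-U'$, and $\varrho$ depends on the signal to noise ratio and on whether detection is coherent or differential. By Minkowski's determinant inequality the bound is at most $\frac12(1+4\varrho\zeta^2)^{-nn_r}$. Hence for $R=o\big((n/\ln n)^{1/9}\big)$ there are codes in which \emph{every} pairwise error probability is at most
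\[
 \tfrac12\big(1+(1-o(1))\varrho\big)^{-nn_r},
\]
simultaneously for all $\varrho>0$. When $R\to\infty$, the coding gain $4\zeta^2=1-o(1)$ of these codes is asymptotically optimal.

\section{Conclusions}\label{s.concl}

The optimal diversity product of $U(n)$ does not decay as the rate increases, provided that the number of antennas increases fast enough. It settles at $\frac12$, the value for two typical random matrices (Theorem~\ref{thm.main}). The same holds for half-dimensional subspaces, and Corollary~\ref{cor.grass} gives the limits in the other Grassmann manifolds.

Several questions remain open.
\begin{itemize}
\item The exponent $\frac19$ comes from the construction, and I have no reason to think it is optimal. I do not know whether the limit $\frac12$ persists for all $R=o(n)$, nor whether a rate proportional to $n$ is compatible with a diversity product bounded away from zero.
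\item For fixed $R$, the large $n$ behaviour is only determined to within $O(2^{-R})$.
\item The result is asymptotic and partly probabilistic. It gives no decoding algorithm and no improved codes for small numbers of antennas.
\end{itemize}

\appendix

\section{A volume computation}

The following formula is the complex case of the moments of Wilks' distribution.

\begin{lemma}\label{lem.moment}
Let $\Phi$ be uniform in $V_{a,m}$, and let $\Pi$ be an orthogonal projection of rank $b$ in $\CC^m$. For integers $0\le s\le b-a$,
\[
 \EE\det(\Phi^\dagger\Pi\Phi)^{-s}=\prod_{i=1}^a\prod_{t=1}^s\frac{m+1-i-t}{b+1-i-t}.
\]
\end{lemma}

\begin{proof}
Let $G$ be a standard complex Gaussian $m\times a$ matrix. By Gram--Schmidt orthogonalization, $\det(G^\dagger G)$ is a product of independent Gamma variables with parameters $m+1-i$, $1\le i\le a$. Hence
\[
 \EE\det(G^\dagger G)^{-s}=\prod_{i=1}^a\prod_{t=1}^s(m+1-i-t)^{-1}.
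\]
The same formula with $b$ in place of $m$ holds for $G^\dagger\Pi G$. The matrix $\Phi=G(G^\dagger G)^{-1/2}$ is uniform and independent of $G^\dagger G$, and
\[
 \det(G^\dagger\Pi G)=\det(\Phi^\dagger\Pi\Phi)\det(G^\dagger G).
\]
Take the moment of order $-s$ on both sides.
\end{proof}

\section{Arithmetic constructions}\label{app.arith}

\subsection{A form without nontrivial integer zeros}

This is Mordell's example \cite{mor}, with a bound on the coefficients.

\begin{lemma}
For every $d\ge3$ there are linear forms $\ell_{it}:\RR^{d\times d}\to\CC$ with $|\ell_{it}(x)|\le4^d\|x\|_\infty$, such that $f=\sum_{i=0}^{d-1}\prod_{t=1}^d\ell_{it}$ has integer coefficients and no zero in $\ZZ^{d\times d}\setminus\{0\}$.
\end{lemma}

\begin{proof}
Choose a monic polynomial $\psi$ of degree $d$ with coefficients in $\{0,1\}$ that is irreducible modulo $2$. Its complex roots $\theta_1,\dots,\theta_d$ have modulus less than $2$. For $\xi=(\xi_0,\dots,\xi_{d-1})$ put
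\[
 \mathcal N(\xi)=\prod_{t=1}^d\ \sum_{b=0}^{d-1}\xi_b\theta_t^b .
\]
This is the determinant of multiplication by $\sum_b\xi_by^b$ on $\ZZ[y]/(\psi)$, so it is a form of degree $d$ with integer coefficients. Modulo $2$ this ring is a field. Hence $\mathcal N(\xi)$ is odd for an integer vector $\xi$ unless all $\xi_b$ are even. By homogeneity, for every nonzero integer vector $\xi$ the number $\mathcal N(\xi)$ is nonzero and its $2$-adic valuation is a multiple of $d$.

Let $x^{(0)},\dots,x^{(d-1)}$ be the rows of $x$, and set
\[
 f(x)=\sum_{i=0}^{d-1}2^i\,\mathcal N(x^{(i)}).
\]
For a nonzero integer matrix $x$, the nonzero terms have distinct valuations modulo $d$. So their sum is not zero. Take the linear factors of $\mathcal N(x^{(i)})$ as the $\ell_{it}$, with $2^i$ absorbed into $\ell_{i1}$. Each has modulus at most $2^d\cdot2^d\|x\|_\infty$.
\end{proof}

\subsection{A cyclic division algebra with small entries}

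The next construction is of the kind used in \cite{srs,ekp}. We include a direct proof because the polynomial bound on the norm is essential.

\begin{lemma}
Let $p$ be an odd prime and $q=p-1$. There is a linear map $Z$ from $\RR^{q\times q}$ to the Hermitian $2q\times2q$ matrices with $\|Z(z)\|\le p^3\|z\|_\infty$, such that $|\det Z(z)|\ge1$ for all $z\in\ZZ^{q\times q}\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi\ii/p}$, and let $1<\gamma<p$ be a primitive root modulo $p$. The map $\sigma:\omega\mapsto\omega^\gamma$ generates the Galois group of $\mathbb Q(\omega)$. For $\xi\in\ZZ[\omega]$ write
\[
 \dg(\xi)=\diag(\xi,\sigma\xi,\dots,\sigma^{q-1}\xi).
\]
Define the $q\times q$ matrix $\Gamma$ by $\Gamma e_a=e_{a-1}$ for $1\le a<q$ and $\Gamma e_0=\gamma e_{q-1}$. For an integer matrix $z$ put
\[
 \xi_a=\sum_{b=0}^{q-1}z_{ab}\,\omega^b,\qquad
 Y=\sum_{a=0}^{q-1}\dg(\xi_a)\,\Gamma^a,\qquad
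 Z(z)=\begin{pmatrix}0&Y\\Y^\dagger&0\end{pmatrix},
\]
and extend $Z$ linearly to real $z$. The entries of $Y$ have modulus at most $pq\|z\|_\infty$, which gives the norm bound.

Since $\Gamma\dg(\xi)\Gamma^{-1}=\dg(\sigma\xi)$, applying $\sigma$ to the entries of $Y$ gives $\Gamma Y\Gamma^{-1}$. Thus $\det Y$ is an algebraic integer fixed by $\sigma$, that is, a rational integer. It remains to show that it is nonzero for $z\ne0$.

In that case not all $\xi_a$ vanish, because $1,\omega,\dots,\omega^{q-1}$ is a basis of $\ZZ[\omega]$. Let $\lambda=1-\omega$. Splitting off a power of the invertible matrix $\dg(\lambda)$ on the left, we may assume that some $\xi_a$ is not divisible by $\lambda$. We have $\ZZ[\omega]/(\lambda)=\FF_p$, and $\sigma$ acts trivially on this quotient. So modulo $\lambda$ the matrix $Y$ is a nonzero polynomial of degree less than $q$ in $\Gamma$.

The characteristic polynomial of $\Gamma$ is $y^q-\gamma$. Any root $\beta$ over $\FF_p$ satisfies $\beta^p=\gamma\beta$, so its Frobenius orbit has length $q$. The polynomial is therefore irreducible, and $\FF_p[\Gamma]$ is a field of degree $q$. Hence $Y$ is invertible modulo $\lambda$, and $\det Y\ne0$.
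\end{proof}

\end{document}
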